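\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,total={6in,9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ff}{\mathsf{f}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ZZ}{\mathcal{Z}}

\title[Ergodic flows and individual plasmon resonances]{Ergodic Neumann--Poincar\'e Flows and Concentration of Individual Plasmon Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study where a single high-order surface plasmon of a body in $\R^3$ places its energy. Averages over many plasmons are known to concentrate where the curvature is large. For individual plasmons, an explicit law has been available only under the hypothesis that the Hamiltonian flow of the Neumann--Poincar\'e (NP) operator is ergodic. To our knowledge this hypothesis had not been verified for any body. We prove that every smooth convex body whose principal curvatures have pointwise ratio less than $3/2$ is a $C^2$ limit of smooth strictly convex bodies with ergodic, and indeed Bernoulli, NP flow. On such a body, along a sequence of plasmons of density one, the field energy converges to a multiple of $(3\mathscr H^2-K)\,d\sigma$ and the normalized squared potential converges to a multiple of $\mathscr H\,d\sigma$, where $\mathscr H$ and $K$ are the mean and Gaussian curvatures. The curvature may vary by an arbitrarily large factor over the surface. The proof covers the surface with small weak lenses, each bounded by a degenerate closed ray, and makes the rest of the surface dispersing by means of a biharmonic inequality.
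\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical background and the concentration problem}

Let $D\subset\R^3$ be a bounded domain with $C^\infty$ boundary and outward normal $\nu$. Let the permittivity $\gamma_D$ equal $\gamma_c<0$ in $D$ and $\gamma_m>0$ outside. A surface plasmon is a nonzero solution of
\begin{equation}\label{eq:trans}
\nabla\cdot(\gamma_D\nabla u)=0\ \text{ in }\R^3,\qquad u(x)\to0\ \text{ as }|x|\to\infty .
\end{equation}
The single-layer potential and the Neumann--Poincar\'e (NP) operator are
\[
\mathcal S[\phi](x)=\int_{\p D}\frac{\phi(y)\,d\sigma(y)}{4\pi|x-y|},\qquad
\mathcal K^*[\phi](x)=\int_{\p D}\frac{\langle x-y,\nu(x)\rangle}{4\pi|x-y|^3}\,\phi(y)\,d\sigma(y).
\]
By the jump relations, $u=\mathcal S[\phi]$ solves \eqref{eq:trans} exactly when
\[
\mathcal K^*[\phi]=\lambda\phi,\qquad \lambda=\frac{\gamma_c+\gamma_m}{2(\gamma_c-\gamma_m)} .
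\]
The operator $\mathcal K^*$ is compact and self-adjoint for the norm $\|\nabla\mathcal S[\phi]\|_{L^2(\R^3)}$ \cite{KPS}. Its eigenfunctions give a sequence of plasmons $u_j$ which live closer and closer to $\p D$. The question is where on $\p D$ they live.

Computations in \cite{BLLW} indicate that plasmons gather at points of high curvature. Ammari, Chow and Liu \cite{ACL} explained this for strictly convex bodies. They proved a local Weyl law, which describes averages over many plasmons. They also proved that almost every individual plasmon follows the same law, \emph{provided that the Hamiltonian flow of the principal symbol of $\mathcal K^*$ is ergodic}. Ammari, Chow, Liu and Sunkula \cite{ACLS} treated flows with conserved quantities, such as those of bodies of revolution. There the density of a single plasmon involves weights on the invariant leaves, and these weights depend on the plasmon. Curvature also governs the eigenvalues; see \cite{Miy,MR} and the recent papers \cite{CS,GHS,JKM}.

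A resonant particle is excited in one mode, so the statement one wants is the one about individual plasmons. However, we know of no body for which the ergodicity hypothesis has been verified. The usual source of ergodicity is not available, because the energy surface of a strictly convex body is $\R\mathbb P^3$, which carries no Anosov flow. Moreover, the Hamiltonian cannot be perturbed freely: it is determined by one scalar function, the shape.

\subsection{The result and the technical approach}

We call a smooth convex body \emph{pinched} if its principal curvatures satisfy $0<\kappa_1\le\kappa_2<\frac32\kappa_1$ at each point. This is exactly the condition for the NP Hamiltonian to have strongly convex level curves in the fibres. It does not compare curvatures at different points, and pinched bodies can have arbitrarily sharp tips.

We prove that \emph{every pinched body can be perturbed, by an amount arbitrarily small in $C^2$, into a $C^\infty$ strictly convex body whose NP flow is Bernoulli} (Theorem~\ref{thm:erg}). On the perturbed body, for $j$ in a set of density one and $\|\nabla u_j\|_{L^2(\R^3)}=1$,
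\begin{equation}\label{eq:law}
|\nabla u_j|^2\,dx\rightharpoonup\frac{(3\mathscr H^2-K)\,d\sigma}{\int_{\p D}(3\mathscr H^2-K)\,d\sigma},\qquad
\frac{|u_j|^2\,d\sigma}{\int_{\p D}|u_j|^2d\sigma}\rightharpoonup\frac{\mathscr H\,d\sigma}{\int_{\p D}\mathscr H\,d\sigma}
\end{equation}
(Theorem~\ref{thm:main}). Since the perturbation is small in $C^2$, these densities are uniformly close to those computed from the original body.

The overall strategy comes from the construction of ergodic geodesic flows on the sphere by Donnay \cite{Don} and Burns and Gerber \cite{BG2}. It was adapted to potentials by Donnay and Liverani \cite{DL} and to embedded surfaces by Burns and Donnay \cite{BD}. One confines the positive curvature to caps bounded by closed geodesics, and checks with invariant cones \cite{Woj} that a beam focused by a cap defocuses again, as in Bunimovich's billiards \cite{Bun}. A degenerate periodic orbit at the threshold of an elliptic island also appears in \cite{Prz,Liv}. Those caps are rotationally symmetric and are far from small perturbations. Neither feature is possible here, since the NP metric is anisotropic away from umbilic points and the body must stay close to the given one. Three ingredients replace them.

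First, the curvature of the NP rays involves four derivatives of the surface. Up to a derivative along the ray, a normal displacement $f$ contributes a negative multiple of $\Delta^2f$. Hence a displacement that is small in $C^2$ can make the rays disperse outside small discs. Second, in each disc we place a weak lens with a thin rim. We tune three normal derivatives of $f$ so that the rim is a closed ray with normal form $Z''=Z^2$. This finite set of conditions takes the place of symmetry. Third, we show that every ray crossing a lens refocuses in time. For transversal rays this is a first-order computation with the radius as time. For grazing rays it follows from the log-concavity of the rim profile.

Sections 2 and 3 set up the flow and the cone criterion. Section 4 constructs the surface, and Section 5 proves that its flow is ergodic. Section 6 deduces the concentration law and gives an example.

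\section{The NP operator and its Hamiltonian flow}

\subsection{Principal symbols}

Let $D$ be smooth with positive definite second fundamental form $\mathscr A$. We write $\mathscr H=(\kappa_1+\kappa_2)/2$ and $K=\kappa_1\kappa_2$, identify vectors with covectors, and denote rotation by $\pi/2$ by $\perp$. For a unit vector $\omega$ put $\kappa(x,\omega)=\mathscr A_x(\omega^\perp,\omega^\perp)$. On $\p D$, the operators $\mathcal S$ and $\mathcal K^*$ are classical pseudodifferential operators of order $-1$. Their principal symbols are $1/(2|\xi|)$ and $1/(4H)$ \cite{Miy,MR}, where
\begin{equation}\label{eq:H}
H(x,\xi)=\frac{|\xi|^3}{\mathscr A_x(\xi^\perp,\xi^\perp)} .
\end{equation}

\begin{Definition}
The \emph{NP flow} is the Hamiltonian flow of $H$ on $N=\{H=1\}$.
\end{Definition}

Up to a linear change of time, this is the flow considered in \cite{ACL,ACLS}. It is the Reeb flow of $\alpha=\xi\cdot dx$. Since $N=\{\xi=\kappa(x,\omega)\omega\}$, its Liouville probability measure is
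\begin{equation}\label{eq:liou}
d\mu_N=\mathrm{const}\cdot\kappa(x,\omega)^2\,d\omega\,d\sigma(x).
\end{equation}

\begin{Lemma}\label{lem:pinch}
The curve $\{H(x,\cdot)=1\}$ has positive curvature everywhere if and only if $\kappa_2(x)<\frac32\kappa_1(x)$.
\end{Lemma}

\begin{proof}
In polar coordinates the curve is $\kappa=\mathscr H+b\cos2\theta$, with $b=(\kappa_2-\kappa_1)/2$. Its curvature has the sign of $\kappa(\kappa-\kappa'')+2\kappa'^2$. We have $\kappa-\kappa''\ge\mathscr H-5b$, with equality at a point where $\kappa'=0$. So the condition is $\mathscr H>5b$, that is, $\kappa_2<\frac32\kappa_1$.
\end{proof}

For a positive matrix $A$ whose eigenvalues have ratio less than $3/2$, let $H_A(\xi)=|\xi|^3/A(\xi^\perp,\xi^\perp)$. Its dual norm is
\[
F_A(e)=\max_{|\omega|=1}A(\omega^\perp,\omega^\perp)\,\omega\cdot e .
\]
The maximizer $\omega$ is unique, depends smoothly on $(A,e)$, and has $\omega\cdot e>0$. A variation $\delta A$ therefore produces
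\begin{equation}\label{eq:dF}
\delta F_A(e)=(\omega\cdot e)\,\delta A(\omega^\perp,\omega^\perp).
\end{equation}
On a pinched body, the NP flow is the geodesic flow of the reversible Finsler metric $F_{\mathscr A}$. We call its geodesics \emph{rays}.

\subsection{Rays on a perturbed surface}

Fix a pinched body $D_0$ and let $\Sigma=\p D_0$. Distances and covariant derivatives will refer to $\Sigma$. For $f\in C^\infty(\Sigma)$ small in $C^2$, let $D_f$ be the body bounded by $\{x-f(x)\nu(x)\}$. It is again pinched. We pull its Finsler metric back to $\Sigma$ and call it $F$. At each point, $F$ is a smooth function of $j^2f=(f,\nabla f,\nabla^2f)$, and $F=F_{\mathscr A+\nabla^2f}$ where $f$ and $\nabla f$ vanish.

We parametrize rays by the arc length of $\Sigma$. Let $e$ be the unit tangent and $n=e^\perp$. On the unit tangent bundle, let $X$ and $X_\perp$ be the horizontal lifts of $e$ and $n$, and let $V$ generate the rotation of $e$. The Euler--Lagrange equation says that a ray has geodesic curvature
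\begin{equation}\label{eq:k0}
k=\frac{X_\perp F-XVF}{\rho},\qquad \rho=F+V^2F>0 .
\end{equation}
Thus $X+kV$ generates the NP flow, up to a smooth time change.

Use subscripts for components of the covariant derivatives of $f$. Since $\omega^\perp\cdot n=\omega\cdot e$, formulas \eqref{eq:dF} and \eqref{eq:k0} give
\begin{equation}\label{eq:k}
k=\beta f_{nnn}+\beta_1f_{nne}+\beta_2f_{nee}+\beta_3f_{eee}+R_0+R_1\cdot\nabla^3f,\qquad
\beta=\frac{(\omega\cdot e)^3}{\rho}>0 .
\end{equation}
Here $\beta,\beta_1,\beta_2,\beta_3$ are smooth functions of $(x,e)$, evaluated at $f=0$. The functions $R_0,R_1$ are smooth in $(x,e,j^2f)$, and $R_1=0$ when $j^2f=0$.

Modulo the flow direction, write a variation as $JX_\perp+\Theta V$. Linearization gives the standard Jacobi equations for curves of prescribed curvature,
\[
\dot J=\Theta,\qquad \dot\Theta=(Vk)\Theta+(X_\perp k-k^2-K)J,
\]
where $K$ is the curvature of $\Sigma$. The slope $v=\Theta/J$ therefore satisfies
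\begin{equation}\label{eq:ric}
\dot v=-v^2+(Vk)v+X_\perp k-k^2-K .
\end{equation}
The space of variations modulo the flow direction is identified with $\ker\alpha$. The action of an orbit arc on it does not depend on the parametrization.

\section{Invariant cones and ergodicity}

\subsection{A criterion for ergodicity}

In this subsection, $\Phi^t$ is the Reeb flow of a $C^\infty$ contact form $\alpha$ on a closed three-manifold. We use the following known result. Ergodicity is due to Burns and Gerber \cite{BG1}. The formulation with Lyapunov functions and the Bernoulli property are due to Katok and Burns \cite{KB}.

\begin{Theorem}[\cite{BG1,KB}]\label{thm:KB}
Let $U$ be a connected open invariant set of full measure. Suppose that $\ker\alpha|_U$ carries a continuous field $Q$ of quadratic forms of signature $(1,1)$ such that $Q(D\Phi^t\zeta)>Q(\zeta)$ for all $t>0$ and $\zeta\ne0$. Then $\Phi^t$ is ergodic and Bernoulli.
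\end{Theorem}

Let $\ell_1,\ell_2$ be a smooth coframe of $\ker\alpha$, and let $\mathcal C=\{\ell_1\ell_2\ge0\}$. We call an orbit arc \emph{expanding} if it maps every nonzero vector of $\mathcal C$ at its initial point into the interior of $\mathcal C$ at its end point. The next lemma spares us from defining cones inside the lenses.

\begin{Lemma}\label{lem:ext}
Let $U_0$ be an open set such that every orbit arc of positive length with both ends in $U_0$ is expanding. If $U=\bigcup_t\Phi^tU_0$ is connected and has full measure, then $\Phi^t$ is ergodic and Bernoulli.
\end{Lemma}

\begin{proof}
Normalize the coframe by $\ell_1\wedge\ell_2=\pm d\alpha$ and put $Q_0=\ell_1\ell_2$. Up to sign, the matrix of an expanding arc has positive entries $m_{ij}$ and determinant one. It changes $Q_0$ by
\[
m_{11}m_{21}\ell_1^2+2m_{12}m_{21}\ell_1\ell_2+m_{12}m_{22}\ell_2^2 .
\]
This form has determinant $m_{12}m_{21}>0$, so it is positive definite.

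Fix $z\in U$ and let $Q_t$ be the pull-back of $Q_0$ to $z$ by $\Phi^t$. Then $Q_t$ is strictly increasing on the open set $\mathcal T=\{t:\Phi^tz\in U_0\}$. Choose a continuous function $\chi\ge0$ with $\{\chi>0\}=U_0$. Let $\pi_s$ be the probability measure proportional to $\chi(\Phi^tz)e^{-(t-s)^2}dt$, and define $Q(z)=\int Q_t\,d\pi_0(t)$. Since $Q_t$ grows at most exponentially, $Q$ is continuous on $U$.

The pull-back of $Q$ to $z$ by $\Phi^s$ is $\int Q_t\,d\pi_s(t)$. Its derivative in $s$ is
\[
\iint(t-t')(Q_t-Q_{t'})\,d\pi_s(t)\,d\pi_s(t'),
\]
which is positive definite. Finally, the cones $\{Q_t\ge0\}$, $t\in\mathcal T$, are nested and so have a common nonzero vector. By strict monotonicity, $Q$ is positive on it. In the same way $Q$ takes a negative value. Theorem~\ref{thm:KB} applies.
\end{proof}

\subsection{A biharmonic condition for dispersion}

With the coefficients of \eqref{eq:k}, define
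\begin{equation}\label{eq:cone}
a=-\beta_1f_{nnn}-(\beta_2-2\beta)f_{nne}-\beta_3f_{nee}+\beta f_{eee},\qquad
\mathcal C=\{J(\Theta+aJ)\ge0\}.
\end{equation}
In terms of the slope, $\mathcal C$ is the set $-a\le v\le+\infty$. We use this cone field from now on.

\begin{Lemma}\label{lem:disp}
There is a constant $C_0$, depending only on $D_0$, such that for $f$ small in $C^2$ every arc of a ray along which
\begin{equation}\label{eq:disp}
\Delta^2f>C_0\,\mathcal E,\qquad \mathcal E:=1+|\nabla^3f|^2+|j^2f|\,|\nabla^4f|,
\end{equation}
is expanding. The same holds for the metric $F_{A+\nabla^2f}$ on $\R^2$, where $A=\mathscr A(p)$ is constant, with $\mathcal E=|\nabla^3f|^2+|\nabla^2f||\nabla^4f|$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{eq:k} gives
\[
X_\perp k=\beta f_{nnnn}+\beta_1f_{nnne}+\beta_2f_{nnee}+\beta_3f_{neee}+O(\mathcal E).
\]
Also $\Delta^2f=f_{nnnn}+2f_{nnee}+f_{eeee}+O(1)$. Hence $X_\perp k+Xa=\beta\Delta^2f+O(\mathcal E)$. The quantities $k$, $Vk$, $a$, $Va$ are $O(1+|\nabla^3f|)$. So at $v=-a$, equation \eqref{eq:ric} gives
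\[
\frac{d}{dt}(v+a)=\beta\Delta^2f+O(\mathcal E)>0 .
\]
At $v=\infty$ the derivative of $1/v$ is $1$. Both edges of the cone thus move strictly inwards. In the planar case $K=0$, $R_0=0$ and the coefficients do not depend on $x$, so only the stated error terms occur.
\end{proof}

\section{Construction of the surface}

There are two parameters. We first take $\eta$ small and then $\eps\le\eps_0(\eta)$, where $\eps_0$ will be decreased finitely many times. We put
\[
\ell=\sqrt\eps,\qquad L=\eta^{-2}.
\]
Constants $C,c>0$ do not depend on $\eta$, $\eps$ or the lens under consideration. Limits refer to $\eta\to0$ unless stated otherwise. Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

\subsection{A dispersing background}

Let $\{p_j\}$ be a maximal $\ell$-separated subset of $\Sigma$. Write $d_j$ for the distance to $p_j$, and $d=\min_jd_j\le\ell$. For a large constant $R$, set
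\begin{equation}\label{eq:fout}
f^{\rm out}=\eta^{3/2}\eps\sum_jd_j\,\chi\Big(\frac{d_j}{R\ell}\Big)+\eta\eps^2\sum_j\chi\Big(\frac{4d_j}{\ell}\Big)\log\frac{d_j}{\ell}.
\end{equation}

\begin{Lemma}\label{lem:out}
If $R$ is large enough, then on $\{d\ge\eps\}$ we have $|j^2f^{\rm out}|\le C\eta$, and $f^{\rm out}$ satisfies \eqref{eq:disp}.
\end{Lemma}

\begin{proof}
Call the two sums $f_1$ and $f_2$. We have $\Delta^2d_j=d_j^{-3}+O(d_j^{-1})$. So the terms of $f_1$ with $d_j\le R\ell$ contribute at least $d^{-3}/2$ to $\Delta^2f_1$. There are $O(R^2)$ other nonzero terms, and each contributes $O((R\ell)^{-3})$. We fix $R$ so that $\Delta^2f_1\ge d^{-3}/4$. For $1\le i\le4$,
\[
|\nabla^if_1|\le Cd^{1-i},\qquad|\nabla^if_2|\le Cd^{-i},\qquad|\Delta^2f_2|\le C(d^{-2}+\ell^{-4}).
\]
Put $r=d/\eps\in[1,\eps^{-1/2}]$. For $\eps$ small in terms of $\eta$, it follows that $f=f^{\rm out}$ satisfies
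\[
|j^2f|\le C\eta r^{-1},\quad\eps|\nabla^3f|\le C\eta r^{-2},\quad\eps^2|\nabla^4f|\le C\eta r^{-3},\quad\eps^2\Delta^2f\ge\tfrac15\eta^{3/2}r^{-3}.
\]
Thus $\eps^2\mathcal E\le\eps^2+C\eta^2r^{-4}$. This is much smaller than $\eta^{3/2}r^{-3}$, because $r^{-3}\ge\eps^{3/2}$.
\end{proof}

\subsection{The lenses}

Near $p_j$ use the rescaled normal coordinates $x\mapsto\exp_{p_j}(\eps x)$, with polar coordinates $(r,\theta)$ and $y=r-1$. Lengths near $p_j$ are from now on measured in these units, so that $k$, $v$ and $a$ are multiplied by $\eps$. For $r\le2L$,
\[
\eps^{-2}f^{\rm out}=\ff^{\rm out}+\mathsf s_j,\qquad\ff^{\rm out}=\eta\log r+\eta^{3/2}r .
\]
Here $\mathsf s_j$ is smooth, and its derivatives of order at least two tend to zero as $\eps\to0$. We shall replace $\ff^{\rm out}$ by a smooth function $\ff$ which agrees with it for $r\ge3/2$.

Let $\eta_1=\eta+\eta^{3/2}$ and $\ff^{\rm in}=\frac12\eta_1(r^2-1)+\eta^{3/2}$. Then
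\[
\ff^{\rm out}-\ff^{\rm in}=-\eta\,y^2g(y),\qquad g(0)=1+\tfrac12\eta^{1/2},
\]
where $g$ is bounded with all its derivatives on $|y|\le1/2$. The profile of the rim is given by
\begin{equation}\label{eq:bump}
\psi(Y)=\frac{Y^2}{1-Y^2},\qquad\varphi=e^{-\psi}\ \text{ on }(-1,1),\qquad\varphi=0\ \text{ elsewhere},\qquad\G=1-\varphi .
\end{equation}
Let $c_\varphi=\int\varphi$. Let $\Psi$ vanish on $(-\infty,-1]$ and satisfy $\Psi'''=\varphi/c_\varphi$. Since $\varphi$ is even, $\Psi(Y)=Y^2/2+c_\Psi$ for $Y\ge1$, with a constant $c_\Psi$.

Let $\beta(\theta)$ and $\rho(\theta)$ be the values of $\beta$ and $\rho$ for the unperturbed metric at $p_j$, in the direction tangent to the unit circle at the angle $\theta$. Define
\begin{equation}\label{eq:scales}
w=\frac{2\eta\beta}{c_\varphi},\qquad\gamma=\Big(\frac{2\beta}{c_\varphi\rho}\Big)^{2/5},\qquad\mu=\frac{\eta\gamma}{w},\qquad z=\frac y\gamma,\qquad Z=\frac z\eta .
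\end{equation}
The functions $\gamma(\theta)$ and $\mu(\theta)$ do not depend on $\eta$, and
\begin{equation}\label{eq:norm}
y/w=\mu Z,\qquad\rho^2\gamma^3\mu^2=1 .
\end{equation}
Fix constants $Z_0,C_1>0$ such that $\mu Z_0\le1/2$ and $w\le C_1\eta$ for all $\theta$ and $j$. Fix a smooth $\chi_1(y)$, equal to $0$ for $y\le1/4$ and to $1$ for $y\ge1/3$. For $|y|\le1/2$ put
\begin{equation}\label{eq:lens}
\ff=\ff^{\rm in}-2\eta\,g(y)\,w^2\Big[\Psi\Big(\frac yw\Big)-c_\Psi\chi_1(y)\Big]+\eta^3\chi\Big(\frac{4Z}{Z_0}\Big)\sum_{i=3}^5c_i(\theta)Z^i .
\end{equation}
The functions $c_i$ are chosen in Lemma~\ref{lem:rim} and tend to zero in $C^\infty$. The function $\ff$ equals $\ff^{\rm in}$ for $y\le-w$ and $\ff^{\rm out}$ for $y\ge1/3$, and we extend it accordingly.

We define $f=\eps^2(\ff+\mathsf s_j)$ near each $p_j$ and $f=f^{\rm out}$ elsewhere. Then
\begin{equation}\label{eq:small}
f\in C^\infty(\Sigma),\qquad\|f\|_{C^2}\le C\eta .
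\end{equation}

The \emph{flat model} is the metric $F_{A+\nabla^2\ff}$ on $\R^2$, with $A=\mathscr A(p_j)$. For fixed $\eta$, its difference from the rescaled metric $\eps^{-1}F$ tends to zero in $C^\infty(\{r\le2L\})$ as $\eps\to0$, uniformly in $j$. The matrices $A$ lie in a fixed compact set. We take $\eps_0(\eta)$ so small that this difference is negligible in all the estimates below.

\subsection{The closed ray on the rim}

\begin{Lemma}\label{lem:rim}
One can choose $c_3,c_4,c_5\to0$ and a function $m(\theta)\to\rho\gamma^2$, both in $C^\infty$, so that in the time $d\tau=d\theta/(\sqrt\eta\,m)$ the rays near the unit circle satisfy
\begin{equation}\label{eq:rimode}
Z'=P,\qquad P'=\ZZ(\theta,Z,P).
\end{equation}
On every bounded set of $(Z,P)$ the following hold for small $\eta$.
\begin{enumerate}
\item[(i)] $\ZZ\to\mu^{-2}\G(\mu Z)$ in $C^\infty$.
\item[(ii)] $\ZZ=Z^2+O\big(|Z|^3+\sqrt\eta\,(|ZP|+P^2)\big)$, $\ \ZZ_Z=2Z+O(Z^2+\sqrt\eta\,|P|)$, and $\ZZ_P=O\big(\sqrt\eta\,(|Z|+|P|)\big)$.
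\item[(iii)] $cZ^2-CP^2\le\ZZ\le C(Z^2+P^2)$. For $0\le Z\le Z_0$, also $\ZZ_Z\ge cZ-C\sqrt\eta\,|P|$.
\item[(iv)] If $\theta$ increases along the ray, then $\mathcal C=\{\tilde v_0\le\tilde v\le+\infty\}$, where $\tilde v=\delta P/\delta Z$ and $\tilde v_0=O(\sqrt\eta)$.
\end{enumerate}
In particular, the circle $r=1$ is a closed ray. As $\eps\to0$ with $\eta$ fixed, the $c_i$ approach those of the flat model.
\end{Lemma}

\begin{proof}
In this proof a dot denotes $d/d\theta$. A ray $z(\theta)$ is an extremal of
\[
\mathcal L(\theta,z,\dot z)=\eps^{-1}F(x;\p_\theta x+\dot z\,\p_zx).
\]
Hence
\[
\ddot z=\mathcal F:=\frac{\mathcal L_z-\mathcal L_{\dot z\theta}-\dot z\mathcal L_{\dot zz}}{\mathcal L_{\dot z\dot z}} .
\]
Let $m=\mathcal L_{\dot z\dot z}(\theta,0,0)$. It depends only on the $2$-jet of $f$ on the circle, so it does not depend on the $c_i$, and it tends to $\rho\gamma^2$. We have $P=m\dot z/\sqrt\eta$ and
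\[
\ZZ=m^2\mathcal F+m\dot m\dot z .
\]
By \eqref{eq:lens}, $\eta^{-1}\nabla^2\ff$ and $\nabla^3\ff$ are bounded in $C^\infty$ as functions of $(\theta,Z)$, for bounded $Z$. Therefore $\ZZ$ is bounded in $C^\infty$ as a function of $(\theta,Z,\dot z)$.

Take first $c_i=0$. A curve $r(\theta)$ of curvature $k$ satisfies
\[
\ddot r=r+\frac{2\dot r^2}{r}-\frac{k\,(r^2+\dot r^2)^{3/2}}{r}.
\]
At $\dot z=0$ this gives $\gamma\mathcal F=1-k+o(1)$. There $n$ is the inward radial direction up to $O(\eta)$, and every third derivative of $\ff$ other than $\p_y^3\ff$ is $O(\eta)$. By \eqref{eq:k} and \eqref{eq:scales},
\[
k=-\beta\,\p_y^3\ff+o(1)=\varphi(y/w)+o(1).
\]
Together with \eqref{eq:norm}, this gives (i). Note that $\mu^{-2}\G(\mu Z)=Z^2+O(Z^4)$.

We now arrange that
\begin{equation}\label{eq:tune}
\ZZ(\theta,Z,0)=Z^2+O(Z^3)
\end{equation}
exactly. The function $\ZZ$ depends on the $3$-jet of $f$. It is affine in $\p_z^3\ff$, and at $Z=P=0$ the coefficient tends to $m^2\beta\gamma^{-4}>0$. Thus, for $i=0,1,2$, the term $c_{3+i}Z^{3+i}$ does not change the Taylor coefficients of $\ZZ(\theta,\cdot,0)$ at $0$ of order less than $i$. It changes the coefficient of order $i$ by $c_{3+i}(\theta)$ times a factor bounded away from zero. So \eqref{eq:tune} determines $c_3,c_4,c_5$ in turn. At each step the error to be corrected tends to zero in $C^\infty$. Hence so do the $c_i$, and (i) persists. The same recursion gives the last assertion of the lemma.

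Since $\mathcal F(\theta,0,0)=0$, the formula for $\mathcal F$ gives $\mathcal F_{\dot z}(\theta,0,0)=-\dot m/m$. Therefore $\p_{\dot z}\ZZ(\theta,0,0)=0$, and Taylor's formula yields (ii).

By (i) and \eqref{eq:tune}, the quotients $\ZZ(\theta,Z,0)/Z^2$ and $\ZZ_Z(\theta,Z,0)/Z$ converge uniformly to $\G(\mu Z)/(\mu Z)^2$ and $\G'(\mu Z)/(\mu Z)$. The first limit is positive everywhere. The second is positive for $0\le\mu Z\le1/2$. Since $\ZZ(\theta,Z,P)-\ZZ(\theta,Z,0)=O(\sqrt\eta\,(|ZP|+P^2))$, we obtain (iii).

Finally, $J$ equals $\delta z$ times a nonvanishing smooth function of $(\theta,z,\dot z)$, and $\ddot z=O(1)$. So $v=(1+o(1))\,\delta\dot z/\delta z+O(1)$. As $a=O(1)$ and $\tilde v=\sqrt\eta\,m\,\delta\dot z/\delta z$, this proves (iv).
\end{proof}

The metric is reversible, so a clockwise ray solves the same equation with $(\tau,P)$ replaced by $(-\tau,-P)$. Properties (i)--(iv) are unchanged by this substitution. Rays of both orientations can therefore be treated together.

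Let $\Omega$ be obtained from $\Sigma$ by removing, around each $p_j$, the open disc bounded by the curve $Z=Z_0$.

\begin{Lemma}\label{lem:omega}
Every arc of a ray in $\Omega$ is expanding. The same holds in the flat model.
\end{Lemma}

\begin{proof}
We verify \eqref{eq:disp}. For $r\ge3/2$ this is Lemma~\ref{lem:out}, whose computation also covers the flat model. On the remaining compact part of $\Omega$ it suffices to treat the flat model, because the inequality is strict. There
\[
\ff=\ff^{\rm out}+T+O(\eta^3),\qquad T=-2\eta\,g\,w^2\,\widetilde\Psi(y/w),\qquad\widetilde\Psi=\Psi-\tfrac12Y^2-c_\Psi,
\]
with the error measured in $C^4$. The function $\widetilde\Psi$ vanishes for $Y\ge1$. On the relevant range $Y\ge Z_0\min\mu>0$ we have $\varphi'\le0$ and $\varphi\le C|\varphi'|$. So the derivatives of $\widetilde\Psi$ of order at most four are $O(|\varphi'|)$. It follows that
\[
|\nabla^2T|\le C\eta,\quad|\nabla^3T|\le C|\varphi'|,\quad|\nabla^4T|\le C\frac{|\varphi'|}{\eta},\quad\Delta^2T=\frac{2\eta g|\varphi'|}{c_\varphi w^2}+O(|\varphi'|).
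\]
Thus $\Delta^2\ff\ge c(\eta^{3/2}+|\varphi'|/\eta)$, whereas $\mathcal E\le C(\eta^2+|\varphi'|)$.
\end{proof}

\section{Passage through a lens and ergodicity of the flow}

A \emph{passage} is a maximal arc of a ray in one of the closed discs $r\le L$. It is \emph{complete} if it has two ends, both on the circle $r=L$. For $1+C_1\eta\le r\le2L$ we have $r|k|\le C\eta$, and so along rays
\begin{equation}\label{eq:convex}
\frac{d^2}{dt^2}\,r^2\ge1\qquad\text{in this region.}
\end{equation}

\subsection{Transversal rays}

\begin{Proposition}\label{prop:trans}
There is a constant $M$ such that, for small $\eta$ and $\eps\le\eps_0(\eta)$, every passage containing a point with $r\le1-M\eta$ is complete and expanding.
\end{Proposition}

\begin{proof}
It is enough to treat the flat model and to show that the passages cross $r=L$ transversally. Indeed, for fixed $\eta$ they then form a compact family, and the conclusion is stable as $\eps\to0$. We choose a large constant $L_0$, then $M$, then $\eta$.

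\emph{Step 1: the radius as time.} Put $A_1=A+\eta_1I$, $B=\nabla^2\ff-\eta_1I$ and $r_1=1-C_1\eta$. Then $B=0$ for $r\le r_1$, $B=O(\eta)$ everywhere, and
\begin{equation}\label{eq:B}
B=\eta(\nabla^2\log r-I)+O(\eta^{3/2})\qquad\text{for }r\ge1+C_1\eta .
\end{equation}
These bounds survive differentiation in $\theta$. We shall not differentiate $B$ in $r$ in Steps 1 and 2.

Let $e=(\cos\vartheta,\sin\vartheta)$ and $n=e^\perp$. Let $\xi_1(\vartheta)=|\xi_1|\omega$ be the point of $\{H_{A_1}=1\}$ with outward normal $e$. Then $\xi_1'=\rho n$, where $\rho$ and $\omega$ now refer to $A_1$. We describe a point of the energy surface by $(r,b,\vartheta)$ and a sign:
\[
x=bn+te,\qquad t=\pm\sqrt{r^2-b^2},\qquad\xi=\xi_1(\vartheta)+\Lambda\,x/r .
\]
Here $\Lambda$ is the small root of $H=1$, and $t<0$ on the incoming half of the ray. Since $d\alpha=\rho\,d\vartheta\wedge db+d\Lambda\wedge dr$, the rays satisfy
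\begin{equation}\label{eq:rtime}
\frac{d\vartheta}{dr}=\frac{\Lambda_b}{\rho},\qquad\frac{db}{dr}=-\frac{\Lambda_\vartheta}{\rho}.
\end{equation}
In $r\le r_1$ our ray is a straight chord. Its half-length in the unit disc, $\varsigma=\sqrt{1-b^2}$, satisfies $\varsigma^2\ge M\eta$.

The equation $H=1$ reads $H_{A_1}(\xi)=1+B(\xi^\perp,\xi^\perp)/A_1(\xi^\perp,\xi^\perp)$. By Taylor's formula it takes the form
\begin{equation}\label{eq:Lam}
\frac tr\,\Lambda=(\omega\cdot e)B(\omega^\perp,\omega^\perp)+\Lambda^2S_1+\eta\Lambda S_2,
\end{equation}
where $S_1,S_2$ are bounded with all derivatives in $(\theta,\vartheta,\Lambda)$, uniformly in $r$. Put $\Lambda^{(1)}=(r/t)(\omega\cdot e)B(\omega^\perp,\omega^\perp)$. For $r_1\le r\le L_0$ and small $\eta/t^2$, the implicit function theorem shows that $t\Lambda/\eta$ is a smooth function of $(\theta,\vartheta,t,\eta/t^2)$, with bounds uniform in $r$. At fixed $r$ we have $\p_b\theta=1/t$ and $\p_bt=-b/t$. Hence
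\begin{equation}\label{eq:sym}
|\p_b^i\p_\vartheta^l\Lambda|\le C\eta|t|^{-1-2i},\qquad|\p_b^i\p_\vartheta^l(\Lambda-\Lambda^{(1)})|\le C\eta^2|t|^{-3-2i}.
\end{equation}
In \eqref{eq:sym} and in Step 2, constants may depend on $L_0$ but not on $M$.

\emph{Step 2: the disc $r\le L_0$.} As long as $b$ stays within $\varsigma^2/10$ of its value on the chord, we have $t^2\ge r^2-r_1^2+\varsigma^2/2$. Consequently
\[
\int_{r_1}^{L_0}|t|^{-1}dr\le C,\qquad\int_{r_1}^{L_0}|t|^{-1-2i}dr\le C\varsigma^{1-2i}\quad(i\ge1).
\]
By \eqref{eq:rtime} and \eqref{eq:sym}, $b$ changes by $O(\eta)=O(\varsigma^2/M)$ and $\vartheta$ by $O(\eta/\varsigma)=O(\sqrt\eta)$. For large $M$ both halves of the ray therefore reach $r=L_0$.

Linearize \eqref{eq:rtime} in the variables $(\delta b,\ \eta^{-1}\varsigma^3\delta\vartheta)$. The lower left entry of the coefficient matrix has $L^1$ norm $O(1)$. The other three entries have $L^1$ norm $O(\eta/\varsigma+\eta^2/\varsigma^3)=O(\sqrt\eta)$. So the propagator across the disc is
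\begin{equation}\label{eq:matrix}
\begin{pmatrix}1&0\\-\Pi&1\end{pmatrix}+O(\sqrt\eta),\qquad\Pi=-\frac{\varsigma^3}{\eta}\int\frac{\Lambda_{bb}}{\rho}\,dr,
\end{equation}
where the integral is taken along the ray.

In this integral we replace $\Lambda$ by $\Lambda^{(1)}$ and freeze $(b,\vartheta)$ at their values on the chord. We also replace $B$ by $\eta(\nabla^2\log r-I)$ for $r>1$ and by $0$ for $r<1$. By \eqref{eq:B} and \eqref{eq:sym}, this changes $\Pi$ by $O(\eta/\varsigma^2+\sqrt\eta)$. The resulting value is $-\varsigma^3W_{bb}/\rho$, where
\[
W=(\omega\cdot e)\int_{\varsigma<|t|<T}(\nabla^2\log r-I)(\omega^\perp,\omega^\perp)\,dt,\qquad T=\sqrt{L_0^2-b^2}.
\]
Write $q=\omega\cdot e=\omega^\perp\cdot n$. The mixed derivative of $\log r$ is odd in $t$ and integrates to zero, and $\p_b^2\log r=-\p_t^2\log r$. Therefore
\[
W=4q^3\sqrt{1-b^2}-2qT\big(1+(2q^2-1)L_0^{-2}\big).
\]
Recalling that $\beta=q^3/\rho$, we get
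\begin{equation}\label{eq:Pi}
\Pi=4\beta+O(L_0^{-1})+O(M^{-1}+\sqrt\eta).
\end{equation}
The constant in the first error term does not depend on $L_0$.

\emph{Step 3: the annulus $L_0\le r\le L$.} In this step constants do not depend on $L_0$. We have
\[
|k|+|Vk|+|a|\le C\eta r^{-2},\qquad|X_\perp k|\le C\eta r^{-3}.
\]
The ray is almost radial at $r=L_0$ and turns by $O(\eta)$ in the annulus. So $|\dot r|\ge1/2$ there, and the passage is complete and transversal to $r=L$. By \eqref{eq:ric}, on each half,
\begin{equation}\label{eq:far}
\dot v\le-\tfrac12v^2+C\eta r^{-3},\qquad\int C\eta r^{-3}dt\le C\eta L_0^{-2}.
\end{equation}

We relate $v$ to $(\delta b,\delta\vartheta)$ on the circle $r=L_0$. By \eqref{eq:Lam}, the true direction $\vartheta^*$ of the ray differs from $\vartheta$ by a function of $(\theta,\vartheta)$ that is $O(\eta)$ in $C^1$. For a variation tangent to the circle,
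\[
n\cdot\delta x=\delta b+t\,\delta\vartheta,\qquad|n\cdot\delta x|\ge\tfrac12|\delta x|=\tfrac12L_0|\delta\theta| .
\]
Moreover $J=(1+O(\eta))\,n\cdot\delta x$ and $\Theta=\delta\vartheta^*+O(|k||\delta x|)$. Hence
\begin{equation}\label{eq:conv}
v=(1+O(\eta))\,\frac{\delta\vartheta}{\delta b+t\,\delta\vartheta}+O(\eta/L_0).
\end{equation}

Now take a nonzero vector of $\mathcal C$ at the entrance $r=L$. On the incoming half, Lemma~\ref{lem:omega} gives $v\ge-a$. Comparison in \eqref{eq:far} gives $v\le2/(L-L_0)+C\eta L_0^{-2}$ on arrival at $r=L_0$. Thus $|v|\le C\eta L_0^{-2}$ there, and \eqref{eq:conv} gives $|\delta\vartheta/\delta b|\le C\eta/L_0$.

Let $\beta_0=\min\beta>0$. With our order of choices, \eqref{eq:matrix} and \eqref{eq:Pi} show that on leaving $r\le L_0$ we have $\delta\vartheta/\delta b=-h$, where $h\ge3\beta_0\eta$. The fraction in \eqref{eq:conv} is then $1/(t-h^{-1})$. It is either at most $-h$, or at least $1/L_0$, or infinite. So either the vector is already in $\mathcal C$, or $v\le-2\beta_0\eta$.

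In the latter case, let $\bar v$ be $v$ minus the integral of $C\eta r^{-3}$ from the exit point. For large $L_0$ this integral is at most $\beta_0\eta$. Then \eqref{eq:far} gives $\dot{\bar v}\le-\bar v^2/8$. So $v$ reaches $-\infty$ within time $4/(\beta_0\eta)$, which is much less than $L$. At that moment $J=0$, and the vector is in $\mathcal C$. In both cases Lemma~\ref{lem:omega} puts it in the interior of $\mathcal C$ at $r=L$.
\end{proof}

\subsection{Grazing rays}

The remaining passages are governed by two autonomous equations.

\begin{Lemma}\label{lem:model}
Let $Y(t)$ be an even solution of one of the following problems:
\[
\text{\rm(a)}\ \ Y''=\G(Y),\quad0\ne Y(0)<1;\qquad\qquad\text{\rm(b)}\ \ Y''=Y^2,\quad Y(0)=\pm1 .
\]
In case {\rm(a)} let $T$ be sufficiently large. In case {\rm(b)} let $T>0$ be any time with $0<Y(T)<\infty$. Then every nonzero solution $J$ of the linearized equation satisfies $JJ'(T)>JJ'(-T)$.
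\end{Lemma}

\begin{proof}
Write $J=J_e+J_o$, with $J_e$ even and $J_o$ odd. Then
\[
JJ'(T)-JJ'(-T)=2J_eJ_e'(T)+2J_oJ_o'(T).
\]
The odd solutions are the multiples of $Y'$, and $Y'Y''(T)>0$. It remains to show that $J_eJ_e'(T)>0$ for a nonzero even solution.

In case (b), scaling gives the even solution $J_e=2Y+tY'$. Its derivative is $3Y'+tY^2$, and both are positive at $T$. In case (a) with $0<Y(0)<1$, we have $J_e''=\G'(Y)J_e$ with $\G'(Y)\ge0$ and $\G'(Y(0))>0$, and the claim follows.

Consider case (a) with $Y_*=Y(0)<0$, and take $J_e=\p Y/\p Y_*$. For large $t$ we have $Y'(t)=t-t_0$, where $t_0=\int_0^\infty\varphi(Y(t))\,dt$ is smooth in $Y_*$. So $J_e'=-dt_0/dY_*$ is eventually constant, and it suffices to show that this constant is not zero.

Put $E(Y)=\int_0^Y\G$ and $E_*=-E(Y_*)>0$, so that $Y'^2=2(E(Y)+E_*)$. For $Y>0$, regard $h=\sqrt E\,\varphi/\G$ as a function of $E$. Splitting the integral for $t_0$ at $Y=0$ gives
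\[
t_0=\int_0^1\frac{\varphi(Y)\,dY}{\sqrt{2(E(Y)+E_*)}}+\int_0^1\frac{h(E_*s)\,ds}{\sqrt{2s(1-s)}} .
\]
The first term has negative derivative in $E_*$. The second is nonincreasing, because $h$ is. Indeed, $h=0$ for $Y\ge1$, and for $0<Y<1$,
\[
\frac{d\log h}{dY}=\frac{\G}{2E}-\frac{\psi'}{\G}\le0 .
\]
The last inequality holds because $\psi$ is convex and $\G'\le\psi'$, so that $\G^2=2\int_0^Y\G\G'\le2E\psi'$. Since $dE_*/dY_*\ne0$, we conclude that $dt_0/dY_*\ne0$.
\end{proof}

\begin{Proposition}\label{prop:graze}
Let $M$ be as in Proposition~\ref{prop:trans}, $\eta$ small and $\eps\le\eps_0(\eta)$. Consider a passage on which $r>1-M\eta$. Unless it runs along the circle $r=1$, the ray leaves the disc $r\le L$ in at least one time direction. If the passage is complete, it is expanding.
\end{Proposition}

\begin{proof}
If $r>1+C_1\eta$ throughout, use \eqref{eq:convex} and Lemma~\ref{lem:omega}. Otherwise the passage has a point with $Z\le Z_1/2$, where $Z_1=2C_1/\min\gamma$.

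\emph{Step 1: the shape of the passage.} In arc length, $|\ddot r|\le C$ near the unit circle. So wherever $Z\le Z_1$ we have $|\dot r|\le C\sqrt\eta$, since otherwise the ray would reach $r=1-M\eta$. Thus $(Z,P)$ is bounded there, and Lemma~\ref{lem:rim} applies.

Start from a point with $Z=Z_a\le Z_1/2$ and $(Z,P)\ne(0,0)$. If $P=0$, then $Z''>0$ by Lemma~\ref{lem:rim}(iii). So $Z$ increases in at least one time direction. In that direction $d(P^2)/dZ=2\ZZ$, and (iii) with Gronwall's inequality gives $P^2\ge c(Z^3-Z_a^3)$. Hence the ray reaches $Z=Z_1$ in finite time, with $|P|\ge c$. There $r$ is increasing and $r>1+C_1\eta$. By \eqref{eq:convex}, the ray then moves monotonically out of the disc.

It follows that on a complete passage the set $\{Z\le Z_1\}$ is a single time interval. On it, $Z$ has exactly one critical point, a minimum $Z_*\ne0$. The upper bound in (iii) gives
\begin{equation}\label{eq:energy}
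P^2\le C(Z^3-Z_*^3).
\end{equation}
If $Z_*\ge Z_0$, the passage lies in $\Omega$ and is expanding. In general, by Lemma~\ref{lem:omega}, it is enough to find an expanding subarc whose two ends satisfy $Z\ge Z_0$ and lie on opposite sides of the minimum.

\emph{Step 2: compactness.} Suppose that there are complete passages which are not expanding, along a sequence $\eta\to0$ with $\eps\le\eps_0(\eta)$. Place the minimum at $\tau=0$. After passing to a subsequence, $Z_*$ converges to a limit $Z_\infty\le Z_0$, and $\mu(\theta(0))$ converges to some $\mu_\infty>0$.

Assume that $Z_\infty\ne0$. On bounded intervals of $\tau$, the angle $\theta$ varies by $O(\sqrt\eta)$. By Lemma~\ref{lem:rim}(i), the solutions and their linearized flows converge to those of $Z''=\mu_\infty^{-2}\G(\mu_\infty Z)$. This is problem (a) of Lemma~\ref{lem:model} after a constant rescaling. Choose $T$ so large that the lemma applies and $Z(\pm T)>Z_0$. The limiting propagator maps the closed cone $\{0\le\tilde v\le\infty\}$ into its interior. This property is stable, so by Lemma~\ref{lem:rim}(iv) the arcs $|\tau|\le T$ are eventually expanding. This is a contradiction.

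Assume now that $Z_\infty=0$. Put $|Z_*|=\delta^2$ and rescale by $Z=\delta^2Y$, $P=\delta^3Y'$, $\tau=t/\delta$. By Lemma~\ref{lem:rim}(ii), the rescaled right-hand side converges to $Y^2$, with its first derivatives in $(Y,Y')$, uniformly in $\theta$. Pass to a subsequence on which $Z_*$ has a fixed sign, and apply Lemma~\ref{lem:model}(b) with $Y(T)=3$. We obtain a middle arc, with ends in $\{2|Z_*|\le Z\le4|Z_*|\}$, which preserves the cone $\{0\le\tilde v\le\infty\}$.

On the two branches $2|Z_*|\le Z\le Z_0$, \eqref{eq:energy} gives $|P|\le CZ^{3/2}$. Hence $\ZZ_Z\ge cZ>0$ by (iii). Since
\[
\tilde v'=-\tilde v^2+\ZZ_P\,\tilde v+\ZZ_Z ,
\]
these branches preserve the same cone.

It remains to compare this cone with $\mathcal C$. On the two arcs $Z_0/2\le Z\le Z_0$ we have $\ZZ_Z\ge c$ and $\ZZ_P=o(1)$, and the transit time is at least $c$. So there is a fixed $c'>0$ such that each of them maps $\{-c'\le\tilde v\le\infty\}$ into $\{c'\le\tilde v<\infty\}$. By (iv), the arc $\{Z\le Z_0\}$ is therefore expanding. This is again a contradiction.
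\end{proof}

\subsection{Ergodicity}

\begin{Theorem}\label{thm:erg}
Let $D_0\subset\R^3$ be a pinched body and let $\delta>0$. There is $f\in C^\infty(\p D_0)$ with $\|f\|_{C^2}<\delta$ such that $D_f$ is pinched and its NP flow is ergodic and Bernoulli with respect to the Liouville measure.
\end{Theorem}

\begin{proof}
Take the function $f$ of Section 4. By \eqref{eq:small}, $\|f\|_{C^2}<\delta$ and $D_f$ is pinched when $\eta$ is small. Let $U_0\subset N$ be the open set lying over $\{d>L\eps\}$.

An orbit arc with both ends in $U_0$ consists of arcs in $\Omega$ and finitely many complete passages. All of these are expanding, by Lemma~\ref{lem:omega} and Propositions~\ref{prop:trans} and \ref{prop:graze}. By the same propositions, the only orbits that never meet $U_0$ are the circles $r=1$, in their two orientations. So $\bigcup_t\Phi^tU_0$ is the complement of finitely many closed curves in the connected three-manifold $N$. It is connected and has full measure, and Lemma~\ref{lem:ext} applies.
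\end{proof}

\section{Concentration of individual plasmon resonances}

\subsection{The curvature law}

We recall the quantum ergodicity theorem of Shnirelman, Zelditch and Colin de Verdi\`ere \cite{Shn,Zel,CdV}, in its form for general elliptic operators \cite{HMR,Zel2}.

\begin{Theorem}\label{thm:QE}
Let $\mathcal P$ be a positive self-adjoint elliptic classical pseudodifferential operator of order one on a closed manifold, with principal symbol $H$. Suppose that the Hamiltonian flow on $N=\{H=1\}$ is ergodic. For any orthonormal basis of eigenfunctions $\psi_j$, ordered by eigenvalue, there is a set of indices of density one along which
\[
\langle\mathcal B\psi_j,\psi_j\rangle\to\int_N\sigma_{\mathcal B}\,d\mu_N
\]
for every classical operator $\mathcal B$ of order zero with principal symbol $\sigma_{\mathcal B}$.
\end{Theorem}

On a strictly convex body, $\mathcal K^*$ has a positive principal symbol. So apart from a finite-dimensional subspace its eigenvalues are positive. List them as $\lambda_1\ge\lambda_2\ge\cdots>0$. Let $\phi_j$ be any corresponding eigenfunctions such that the potentials $u_j=\mathcal S[\phi_j]$ have orthonormal gradients in $L^2(\R^3)$. Write $|\mathcal D|=(1-\Delta_{\p D})^{1/2}$.

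The next theorem is our main result. The passage from ergodicity to equidistribution follows \cite{ACL}; Theorem~\ref{thm:erg} makes it unconditional.

\begin{Theorem}\label{thm:main}
Every pinched body is a $C^2$ limit of smooth strictly convex bodies $D$ with the following property. For any choice of the $\phi_j$, there is a set of indices of density one along which \eqref{eq:law} holds and, for every $s\in\R$,
\begin{equation}\label{eq:general}
\frac{\big||\mathcal D|^s\phi_j\big|^2d\sigma}{\big\||\mathcal D|^s\phi_j\big\|_{L^2(\p D)}^2}\rightharpoonup\frac{G_s\,d\sigma}{\int_{\p D}G_s\,d\sigma},\qquad G_s(x)=\frac1{2\pi}\int_0^{2\pi}\big(\kappa_1\cos^2\theta+\kappa_2\sin^2\theta\big)^{3+2s}d\theta .
\end{equation}
All limits are weak limits of probability measures. In particular, the normalized squared surface charge $|\phi_j|^2$ tends to a multiple of $\mathscr H(5\mathscr H^2-3K)$.
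\end{Theorem}

\begin{proof}
Let $D$ be given by Theorem~\ref{thm:erg}. By Plemelj's identity $\mathcal S\mathcal K^*=\mathcal K\mathcal S$, the operator $4\mathcal S^{1/2}\mathcal K^*\mathcal S^{-1/2}$ is self-adjoint on $L^2(\p D)$. It is elliptic, with principal symbol $1/H$. Make it positive by changing it on the finite-dimensional span of its nonpositive eigenfunctions, which are smooth, and let $\mathcal P$ be its inverse. The functions $\psi_j=\mathcal S^{1/2}\phi_j$ are orthonormal eigenfunctions of $\mathcal P$, with eigenvalues $(4\lambda_j)^{-1}$. They are complete up to finitely many. So Theorem~\ref{thm:QE} applies.

Let $\mathcal T$ be a classical operator with principal symbol $|\xi|^s$, and let $\chi\in C^\infty(\p D)$. Then
\[
(4\lambda_j)^{1+2s}\int_{\p D}\chi|\mathcal T\phi_j|^2d\sigma=\langle\mathcal B\psi_j,\psi_j\rangle,\qquad\mathcal B=\mathcal S^{-1/2}\mathcal T^*\chi\mathcal T\mathcal S^{-1/2}\mathcal P^{-1-2s}.
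\]
The operator $\mathcal B$ has order zero, and its symbol on $N$ is $2\chi\kappa^{1+2s}$. By \eqref{eq:liou}, the limit is a positive constant times $\int\chi G_s\,d\sigma$. Dividing by the case $\chi=1$ gives \eqref{eq:general}. Direct integration gives
\[
G_{-1}=\mathscr H,\qquad G_{-1/2}=\tfrac12(3\mathscr H^2-K),\qquad G_0=\tfrac12\mathscr H(5\mathscr H^2-3K).
\]
The choice $\mathcal T=2\mathcal S$, $s=-1$ yields the second limit in \eqref{eq:law}.

For real $\chi\in C_c^\infty(\R^3)$, Green's formula gives
\[
\int_{\R^3}\chi|\nabla u_j|^2dx=\operatorname{Re}\,\langle\mathcal S^{-1/2}\chi\mathcal S^{1/2}\psi_j,\psi_j\rangle+\frac12\int_{\R^3}|u_j|^2\Delta\chi\,dx .
\]
The gradients $\nabla u_j$ tend weakly to zero, so the last term tends to zero by Rellich's theorem. The first term tends to $\int_N\chi\,d\mu_N$. By \eqref{eq:liou}, this is the first limit in \eqref{eq:law}.
\end{proof}

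\subsection{An example: bodies with sharp tips}

\begin{Example}
Let $G$ be a smooth positive function on $[0,1]$, constant near both ends, with
\[
-\tfrac13\le tG'(t)/G(t)\le0 .
\]
Since $\int_0^1dt/t=\infty$, the ratio $G(0)/G(1)$ can be as large as we wish. Consider the convex surface of revolution on which the point whose normal makes the angle $\theta$ with the axis lies at distance $\sin\theta/G(\sin\theta)$ from the axis. With $t=\sin\theta$, its principal curvatures are
\[
G(t)\qquad\text{and}\qquad\frac{G(t)}{1-tG'(t)/G(t)} .
\]
Their ratio lies in $[1,4/3]$, so the body is pinched. It is spherical near the poles, with curvature $G(0)$, and near the equator, with curvature $G(1)$.

This body has a conserved angular momentum, and so belongs to the integrable setting of \cite{ACLS}. By Theorem~\ref{thm:main}, an arbitrarily small $C^2$ perturbation produces a body on which almost all plasmons have the same limiting energy density. That density is larger at the tips than at the equator by a factor arbitrarily close to $(G(0)/G(1))^2$. Thus there are smooth strictly convex bodies on which almost every individual plasmon exhibits an enhancement at the high-curvature points exceeding any prescribed factor.
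\end{Example}

\begin{Remark}
We state the limits of the result. It concerns dimension three. It leaves an exceptional set of plasmons of density zero. The approximation is in $C^2$, although the bodies themselves are $C^\infty$. The pinching condition is used in an essential way: by Lemma~\ref{lem:pinch}, without it the Hamiltonian loses its convexity in some directions, and the cone field \eqref{eq:cone} is no longer available. We do not know whether Theorem~\ref{thm:erg} extends to all strictly convex bodies.
\end{Remark}

\end{document}
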